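\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Differentially Private Synthetic Data for Motif and Hypergraph Cuts:\\ A Tight Trade-off between Time and Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differentially private (DP) synthetic data that preserves all higher-order cuts of a network. For $n$-vertex hypergraphs of constant rank $r$ and total weight $m$, we give algorithms that run in time $n^{O(L)}$ and have additive error $\tilde O(\sqrt{mB})$, where $B=n(n/L)^{\lfloor r/2\rfloor-1}$. If a small constant relative error is allowed, the additive error drops to $\tilde O(B)$. Under the noisy $k$-XOR conjecture, both bounds are optimal up to $n^{o(1)}$ factors (the first for $B\le m\le B^2$). In particular, with relative error, the best additive error in polynomial time is $n^{\lfloor r/2\rfloor\pm o(1)}$, whereas exponential time achieves $\tilde O(n)$.

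For every fixed connected motif on $h$ vertices, we also release in polynomial time a synthetic graph that preserves all motif cuts of a graph of maximum degree $\Delta$ up to $\tilde O(n\Delta^{h-3/2})$, and we prove a matching unconditional lower bound. The finer bound $\tilde O(\sqrt{mn}\,\ell)$, where $\ell$ bounds the local sensitivity, is attainable in exponential time. Under the conjecture it is unattainable in polynomial time for every $2$-connected motif other than the triangle.
\end{abstract}

\section{Introduction}
Many sensitive relations involve more than two parties, such as the members of a group chat or the accounts in a transaction. Differential privacy \cite{DMNS} makes it possible to publish information about such data while hiding each individual relation. A synthetic network with approximately correct cuts is especially useful, since any partitioning algorithm can be run on it at no further cost in privacy.

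For ordinary edges this problem is well understood. Polynomial-time algorithms achieve additive error $\tilde O(\sqrt{mn})$ \cite{EKKL,LUZ}, or $\tilde O(n)$ together with a constant relative error \cite{EKK,LM}. Unlimited running time does no better. Much less is known about two kinds of \textbf{higher-order cuts}.
\begin{itemize}
\item \textbf{Motif cuts} count the copies of a small pattern that cross a cut. They are the basis of higher-order clustering \cite{BGL} and motif sparsification \cite{KMSST}. Peng and Xu \cite{PX} gave an efficient private algorithm for triangles and left open all motifs with more than three vertices.
\item \textbf{Hypergraph cuts} count crossing hyperedges. Without privacy, they have sparsifiers of nearly linear size, as graphs do \cite{CKN}. Peng and Xu noted the lack of a private algorithm for synthetic hypergraphs.
\end{itemize}
This leads to the following question.

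\emph{How accurately can an efficient private algorithm preserve all higher-order cuts, and is efficiency still free?}

We answer it for hypergraphs of every constant rank and give the optimal error in terms of the degree for every motif. Under a standard average-case assumption, efficiency stops being free at four vertices.

\subsection{Basic Definitions and Our Contributions}
Let $V$ be a public set of $n$ vertices. A \emph{hypergraph of rank $r$} is a nonnegative vector $w$ indexed by the sets $e\subseteq V$ with $2\le|e|\le r$. A set \emph{crosses} $S$ if it meets both $S$ and $V\setminus S$, and $\Cut_w(S)$ is the total weight of the hyperedges crossing $S$. Two graphs or hypergraphs are \emph{neighboring} if their weight vectors are at $\ell_1$ distance at most $1$.

A \emph{motif} is a connected graph $M$ on $h\ge3$ vertices. A copy of $M$ in a weighted graph $G$, not necessarily induced, has weight equal to the product of its edge weights. The \emph{motif hypergraph} of $G$ assigns to each $h$-set the total weight of the copies on that set. Its cuts are the \emph{motif cuts} of $G$. For unweighted $G$, the \emph{local sensitivity} $\ell_M(G)$ is the maximum, over pairs $uv$, of the number of copies of $M$ in $G+uv$ that use $uv$.

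Throughout, $r$ and $M$ are fixed and weights are polynomially bounded. The parameters $\eps,\gamma\le1$ and $\delta<1/10$ are at least $n^{-O(1)}$, and $\tilde O$ hides powers of $\log n$. We write
\[
k=2\lfloor r/2\rfloor,\qquad B=n\,(n/L)^{k/2-1},
\]
where the integer $L\in[k/2,n/2]$ controls the running time. Bounds such as $m$ and $\Delta$ are supplied to the algorithms and are needed only for accuracy.

\begin{theorem}\label{thm:alg}
For every $r\ge2$ there are $(\eps,\delta)$-DP algorithms that run in time $n^{O(L)}$ and map a rank-$r$ hypergraph $w$ to a rank-$r$ hypergraph $\hat w$. With high probability, for all $S\subseteq V$, they respectively satisfy
\begin{enumerate}
\item[(a)] $|\Cut_w(S)-\Cut_{\hat w}(S)|\le\tilde O(\sqrt{mB/\eps})$, provided $\|w\|_1\le m$;
\item[(b)] $|\Cut_w(S)-\Cut_{\hat w}(S)|\le\gamma\,\Cut_w(S)+\tilde O(B/(\gamma^2\eps))$.
\end{enumerate}
The bound in (a) also holds for the expected maximum error.
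\end{theorem}

Constant $L$ gives polynomial time and $B=\Theta(n^{\lfloor r/2\rfloor})$. Linear $L$ gives $B=\Theta(n)$.

Our lower bound rests on the noisy $k$-XOR problem, also called sparse LPN. One receives $m$ independent uniform $k$-subsets of $[n]$, each with a label in $\{\pm1\}$. In the \emph{null} case the labels are uniform. In the \emph{planted} case there is a hidden uniform $x\in\{\pm1\}^n$, and the label of $A$ equals $\prod_{i\in A}x_i$ with probability $(1+\eta)/2$, independently for each sample.

\begin{conjecture}[Noisy $k$-XOR]\label{conj}
Fix an even $k\ge4$, $\theta\in[0,1)$ and $c>0$. If $\eta\le0.9$, $m\le n^k$ and $m\eta^2\le n^{1+(1-\theta)(k/2-1)-c}$, then no algorithm running in time $n^{O(n^\theta)}$ identifies each of the two cases with probability $1-o(1)$.
\end{conjecture}

For constant $\eta$, assumptions of this kind are standard in cryptography \cite{Ale,ABW}. The polynomial-time threshold for general $\eta$ is stated in \cite{BH}. The dependence on $\theta$ is that of the best known algorithms and of lower bounds in restricted models; see \cite{RRS,KMOW,WEM,Mao,SH}. Our polynomial-time conclusions use only $\theta=0$.

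\begin{theorem}\label{thm:hard}
Assume Conjecture~\ref{conj}. Fix $r\ge4$, $\theta\in[0,1)$ and $c>0$, and let $L=\Theta(n^\theta)$. No $(1,n^{-r})$-DP algorithm that runs in time $n^{O(L)}$ and outputs a rank-$r$ hypergraph achieves either of the following:
\begin{enumerate}
\item[(a)] expected maximum cut error $n^{-c}\min\{m,\sqrt{mB}\}$ on all inputs with $\|w\|_1\le m$, where $m$ is any fixed power of $n$ with $n\le m\le O(B^2)$;
\item[(b)] error $2^{-r-3}\Cut_w(S)+n^{-c}B$ on all cuts, with probability $3/4$, on all inputs.
\end{enumerate}
\end{theorem}

The empty hypergraph has error at most $m$, so (a) is tight throughout its range. For polynomial time and even $r$, that range is $n\le m\le n^r$. By (b), the nearly linear bound of \cite{EKK} does not extend to rank four.

We next turn to motifs, where the output must be a graph.

\begin{theorem}\label{thm:motif}
For every motif $M$ there is a polynomial-time $(\eps,\delta)$-DP algorithm with the following guarantee. Given a graph with at most $m$ edges and maximum degree at most $\Delta$, it outputs a weighted graph that with high probability preserves all motif cuts up to $\tilde O(\sqrt{mn/\eps}\,\Delta^{h-2})$.

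Conversely, let $\Delta\le n$ exceed a constant depending on $M$. Every $(1,1/100)$-DP algorithm that answers all motif cuts of graphs of maximum degree at most $\Delta$ within $\alpha$, with probability $3/4$, has $\alpha=\Omega(n\Delta^{h-3/2})$.
\end{theorem}

For constant $\eps$ the two bounds match at $m=\Theta(n\Delta)$. The lower bound of \cite{PX} for cliques has the form $\Omega(\sqrt{mn}\,\ell_M(G))$, which suggests replacing $\Delta^{h-2}$ by the local sensitivity. The obstacle to doing so is computational.

\begin{theorem}\label{thm:gap}
For every motif $M$, an exponential-time $(\eps,\delta)$-DP algorithm outputs a graph that with high probability preserves all motif cuts up to $\tilde O(\sqrt{mn/\eps}\,\ell)$, whenever $G$ has at most $m$ edges and $\ell_M(G)\le\ell$.

If $M$ is $2$-connected, $h\ge4$ and Conjecture~\ref{conj} holds, then there is a constant $\ell$ such that, for $m=n^{1+1/(20h)}$, no polynomial-time $(1,n^{-h})$-DP algorithm outputs a weighted graph with error $o(m)$, with probability $3/4$, on all these inputs.
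\end{theorem}

On these inputs the empty graph has error $O(m)$, and the optimal error is polynomially smaller.

\subsection{Related Work}
Private cut release began with \cite{GRU,BBDS}. Eli\'a\v{s}, Kapralov, Kulkarni and Lee \cite{EKKL} introduced regularized semidefinite relaxations to the problem. With relative error, the additive term in polynomial time was reduced to $n^{5/4+o(1)}$ \cite{ACD}, then $n^{13/12+o(1)}$ \cite{FLPXZ}, then $\tilde O(n)$ \cite{EKK}, and finally $O(n\log n)$ \cite{LM}. These results concern graphs, and we use \cite{EKK} as a subroutine in Theorem~\ref{thm:alg}(b). For triangles, \cite{PX} obtained error $\tilde O(\sqrt{m\ell_{K_3}(G)}\,n/\eps^{3/2})$. The bound $\tilde O(\sqrt{mn})$ for hypergraphs in exponential time follows from private multiplicative weights \cite{HR,GRU,HLM}. The first half of Theorem~\ref{thm:gap} is a routine application of the same method.

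The classical hardness results for synthetic data use cryptographically defined queries \cite{DNRRV} or an exponentially large universe \cite{UV}. Here the queries are cuts, the universe has polynomial size, and the exponents are tight.

\subsection{Our Techniques}
\paragraph{One convex program and one sample.}
The algorithms of \cite{EKKL,PX,EKK} repeatedly publish Gaussian sketches of an SDP solution, stabilized by a $\log\det$ term. The cost of that term grows linearly with the dimension. We need the Kikuchi matrices of \cite{WEM}, which have dimension $\binom nL$, so we use matrix entropy and never publish a sketch of the matrix. We solve a single concave program, read off a hypergraph whose weights are stable under changes of the input, and release a Poisson sample of it. Entropy-regularized duals for query release appear in \cite{MLB}, and sampling from a stable density appears in \cite{BSV}.

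\paragraph{An error certificate.}
The program also produces a light second hypergraph that bounds the error of every cut. This certificate is private too, so it can guide further runs. We reweight the clusters of a R\"acke tree \cite{Rac} according to the certificates and average the outputs, in the spirit of boosting for queries \cite{DRV}. This yields relative error.

\paragraph{Overview of the lower bound.}
An accurate synthetic hypergraph for a planted XOR instance supplies new equations that correlate with the hidden assignment. These are useless if they keep falling on the same few tuples. Privacy rules this out: each output probability changes by a bounded factor when one sample changes, and such functions are hypercontractive over any alphabet. This is an elementary relative of hypercontractivity for global functions \cite{KLLM}. Averaging over subsamples of a pool only $O(\log n)$ times larger therefore spreads the output over the whole universe. The average then predicts fresh samples. Losing only a logarithm in the sample size is what makes the exponents tight.

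\section{Preliminaries}
\subsection{Differential Privacy}
An algorithm $\mathcal M$ is $(\eps,\delta)$-DP if $\Pr[\mathcal M(w)\in\mathcal E]\le e^\eps\Pr[\mathcal M(w')\in\mathcal E]+\delta$ for all neighboring $w,w'$ and all events $\mathcal E$. We use post-processing, basic adaptive composition, group privacy and the Laplace mechanism in their standard forms \cite{DR}.

\begin{theorem}[{\cite[Theorem 1]{EKK}}]\label{thm:ekk}
A polynomial-time $(\eps,\delta)$-DP algorithm maps a weighted graph $\Gamma$ to a weighted graph $G$ such that, with high probability, $|\Cut_G(S)-\Cut_\Gamma(S)|\le\frac14\Cut_\Gamma(S)+\tilde O(n/\eps)$ for all $S$.
\end{theorem}

\subsection{Cuts and Hierarchical Decompositions}
Let $\odd_A(S)$ indicate that $|A\cap S|$ is odd.

\begin{fact}\label{fact:cuts}
Let $x$ be a rank-$r$ hypergraph.
\begin{enumerate}
\item[(i)] The indicator that $e$ crosses $S$ equals $2^{2-|e|}\sum_{A\subseteq e,\ |A|\text{ even}}\odd_A(S)$.
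\item[(ii)] $|\Cut_x(S\triangle C)-\Cut_x(S)|\le\Cut_x(C)$.
\item[(iii)] If $Y$ is the union of a uniformly random subfamily of disjoint sets $C_i$, then
$\frac1{2r}\sum_i\Cut_x(C_i)\le\E\,\Cut_x(Y)\le\sum_i\Cut_x(C_i)$.
\end{enumerate}
\end{fact}
\begin{proof}
The even subsets of $e$ form a group of order $2^{|e|-1}$ under $\triangle$. The homomorphism $A\mapsto|A\cap S|\bmod2$ is nontrivial exactly when $e$ crosses $S$, which gives (i). A hyperedge that does not cross $C$ crosses both or neither of $S$ and $S\triangle C$. This gives (ii) and the upper bound in (iii). A hyperedge crossing some $C_i$ crosses at most $r$ of them, and crosses $Y$ with probability at least $1/2$.
\end{proof}

\begin{theorem}[Tree cut sparsifiers \cite{Rac,RST}]\label{thm:tree}
Given a connected graph $G$ with polynomially bounded integer weights, one can compute in polynomial time a laminar family $\mathcal T$ that contains all singletons and splits into $D=O(\log n)$ layers of disjoint sets. With high probability, for every $S$, either $S$ or its complement is the symmetric difference of some $\mathcal F\subseteq\mathcal T$ with $\sum_{C\in\mathcal F}\Cut_G(C)\le\log^{O(1)}n\cdot\Cut_G(S)$.
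\end{theorem}
In the usual formulation, the tree edge above $C$ has capacity $\Cut_G(C)$, and $\mathcal F$ is a minimum tree cut separating $S$ from $V\setminus S$. Note that $|\mathcal T|\le2n$.

\subsection{Cut Norm and Matrix Entropy}
For a matrix $Z$, let $\|Z\|_\square=\max_{S,T}|\mathbf 1_S^\top Z\mathbf 1_T|$. Let $\|Z\|_{\rm sdp}$ be the maximum of $\sum_{u,v}Z_{uv}\ip{a_u}{b_v}$ over vectors of length at most one. This norm is computable by semidefinite programming, and $\|Z\|_{\rm sdp}=O(\|Z\|_\square)$ by Grothendieck's inequality \cite{AN}.

\begin{fact}\label{fact:ent}
Let $X,X'\succ0$, let $\Pi\ne0$ be an orthogonal projection, and put $a=\tr\Pi X$ and $a'=\tr\Pi X'$. Then $\tr[(X-X')(\log X-\log X')]\ge(a-a')^2/\max\{a,a'\}$.
\end{fact}
\begin{proof}
Put $b=\tr X-a$ and $b'=\tr X'-a'$. Monotonicity of quantum relative entropy \cite{Lin} gives $\tr[X(\log X-\log X')]\ge a\log(a/a')+b\log(b/b')$. Add the same inequality with $X$ and $X'$ exchanged, and drop $(b-b')\log(b/b')\ge0$. Finally, $|\log(a/a')|\ge|a-a'|/\max\{a,a'\}$.
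\end{proof}

\section{The Algorithm}
\paragraph{Preprocessing.}
We cap each weight at a public polynomial bound, which preserves the neighboring relation. Thus all inputs satisfy $\|w\|_1\le W$ for a public $W$ with $1\le W\le n^{O(1)}$. The basic algorithm takes a public family $\mathcal U$ of hyperedges and an input $w$ supported on $\mathcal U$. Let $\mathcal A$ consist of the nonempty even subsets of members of $\mathcal U$. These have size at most $k$. Define $P\in\mathbb R^{\mathcal U\times\mathcal A}$ by $P_{e,A}=2^{2-|e|}\mathbf 1[A\subseteq e]$. Its row sums are at most $2$.

\paragraph{Kikuchi matrices.}
Index the coordinates of $\mathbb R^N$, where $N=\binom nL$, by the $L$-subsets of $V$. For $A\in\mathcal A$, the pairs $\{U,U'\}$ with $U\triangle U'=A$ form a matching. Hence
\[
\Pi_A=\frac12\sum_{\{U,U'\}:\,U\triangle U'=A}(\mathbf e_U-\mathbf e_{U'})(\mathbf e_U-\mathbf e_{U'})^\top
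\]
is an orthogonal projection. If $|A|=2a$, the matching covers a fraction $p_A=\binom{2a}{a}\binom{n-2a}{L-a}/N=\Omega((L/n)^a)$ of the coordinates. Thus $p:=\min_Ap_A=\Omega(L/B)$. Define the linear map $y$ by $y_A(X)=\tr(\Pi_AX)/p_A$. For the unit vector $v_S=N^{-1/2}((-1)^{|U\cap S|})_U$ we have
\begin{equation}\label{eq:rank1}
y_A(v_Sv_S^\top)=\odd_A(S).
\end{equation}

\paragraph{An optimization problem.}
For a sufficiently large constant $C_0$, set
\[
u=n^{-r},\quad J=\log\frac Wu,\quad \tau=\frac{C_0\log n}{\gamma},\quad t=\frac2\eps\log\frac2\delta,\quad s=\frac\eps8,\quad\lambda=\frac{32\tau t}{p}.
\]
The choice of $C_0$ ensures $\tau\ge8J/\gamma$ and $\tau\ge\log((2+WJ+\lambda)/u)$. For $X_+,X_-\succeq0$, put $\phi=Py(X_+-X_-)$ and $\psi_A=y_A(X_++X_-)-\tau$, and define
\[
\Phi_w(X_+,X_-)=\ip w\phi-u\sum_{e\in\mathcal U}\exp(\phi_e)-u\sum_{A\in\mathcal A}\exp(\psi_A)-\lambda\sum_{\pm}\tr\big(X_\pm\log(NX_\pm)-X_\pm\big).
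\]

\paragraph{Algorithm 1 (release with a certificate).}
\begin{enumerate}
\item Maximize $\Phi_w$. At the maximizer, put $\mu_e=u\exp(\phi_e)$ and $\nu_A=u\exp(\psi_A)$.
\item Draw independently $\hat w_e\sim\mathrm{Poisson}(s\mu_e)/s$ and $\hat\nu_A\sim\mathrm{Poisson}(s\nu_A)/s$.
\item Output $\hat w$ and the certificate $\sigma=4\hat\nu$.
\end{enumerate}

\begin{theorem}\label{thm:cert}
Algorithm 1 has an $(\eps,\delta)$-DP implementation with running time $n^{O(L)}$. For a public $\alpha=O(B\log^3n/(\gamma\eps))$, with probability $1-O(2^{-n})$,
\begin{align}
|\Cut_w(S)-\Cut_{\hat w}(S)|&\le\gamma\,\Cut_w(S)+\Cut_\sigma(S)+\alpha\quad\text{for all }S,\label{eq:cert}\\
\|\sigma\|_1&\le\gamma\|w\|_1+\alpha.\label{eq:light}
\end{align}
\end{theorem}

\paragraph{Algorithm 2 (relative error).}
Let $\gamma_0=\gamma/\log^{C_1}n$ and $I=\lceil C_1\log n\rceil$ for a large constant $C_1$. With $D$ as in Theorem~\ref{thm:tree}, put $K=1+4rD$, $\gamma_1=4K\gamma_0$ and $R=\lceil\log(2n)/\gamma_1\rceil$.
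\begin{enumerate}
\item Replace each hyperedge $e$ by a clique with edge weights $w_e/r^2$. Apply Theorem~\ref{thm:ekk} with budget $(\eps/3,\delta/2)$, and round the weight of every pair up to a positive multiple of $n^{-2}$. Call the result $G$. After scaling, compute its family $\mathcal T$ from Theorem~\ref{thm:tree}.
\item Release $(\Cut_w(C))_{C\in\mathcal T}$, which has sensitivity at most $rD$, by the Laplace mechanism with budget $\eps/3$. Shift and truncate the answers to get $d_C\ge1$ such that, with high probability, $\Cut_w(C)\le d_C\le\Cut_w(C)+\tilde O(1/\eps)$. Set all $a_C=1$.
\item For $i=1,\dots,R$:
\begin{enumerate}
\item Give each possible hyperedge the cost $c_e=\sum_{C\in\mathcal T:\,e\text{ crosses }C}a_C/d_C$. Group the hyperedges into classes by $\lfloor\log_2c_e\rfloor$. Abort if there are more than $I$ classes.
\item On each class, run Algorithm 1 with accuracy $\gamma_0$ and budget $(\frac{\eps}{3RI},\frac{\delta}{2RI})$, obtaining $(\hat w,\sigma)$. Let $\alpha$ be its additive term. Call $C\in\mathcal T$ \emph{overfull} if $\Cut_{\hat w}(C)>8rd_C$. Move every hyperedge that crosses an overfull set from $\hat w$ to $\sigma$. If now $\|\sigma\|_1\le4K\alpha$, set $\sigma=0$.
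\item Sum over the classes to get $\hat w^i$ and $\sigma^i$. Put $\xi^i_C=\min\{1,\Cut_{\sigma^i}(C)/d_C\}$, and multiply $a_C$ by $1+\xi_C^i$.
\end{enumerate}
\item Output $\frac1R\sum_i\hat w^i$.
\end{enumerate}

\paragraph{Algorithm 3 (motif cuts).}
Apply Theorem~\ref{thm:alg}(a) with $r=2$ and $L=1$ to obtain a weighted adjacency matrix $\hat A$. Among adjacency matrices $A'$ with entries in $[0,1]$ and row sums at most $\Delta$, output one that minimizes $\|A'-\hat A\|_{\rm sdp}$ up to an additive $1$.

\section{Analysis of the Algorithm}
Sections~\ref{sec:opt}--\ref{sec:time} prove Theorems~\ref{thm:cert} and~\ref{thm:alg}(a). The last two subsections treat Algorithms 2 and 3.

\subsection{The Optimality Conditions}\label{sec:opt}
The function $\Phi_w$ is strictly concave, and its entropy term grows superlinearly, so it has a unique maximizer. Both matrices are positive definite there, because the entropy has infinite slope at singular matrices. Stationarity says that for every symmetric $Y$ and each sign,
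\begin{equation}\label{eq:stat}
\pm\ip{w-\mu}{Py(Y)}-\ip{\nu}{y(Y)}=\lambda\tr\big(Y\log(NX_\pm)\big).
\end{equation}

\begin{lemma}\label{lem:bounds}
At the maximizer, $\|\nu\|_1\le1+(J\|w\|_1+1+\lambda)/\tau$. Moreover, $\tr X_\pm\le WJ+3$, and $y_A(X_\pm)\le2\tau$ for all $A$.
\end{lemma}
\begin{proof}
The function $f(a)=a\log(a/u)-a+u$ is convex and nonnegative, and $f'(\mu_e)=\phi_e$. Hence $\ip{w-\mu}{\phi}\le\sum_ef(w_e)\le J\|w\|_1+1$. Put $x_\pm=\tr X_\pm$. Jensen's inequality gives $\tr(X_\pm\log(NX_\pm))\ge x_\pm\log x_\pm\ge-1/e$. Taking $Y=X_\pm$ in \eqref{eq:stat} and adding, we get
\[
\sum_A\nu_A(\psi_A+\tau)+\lambda\sum_\pm x_\pm\log x_\pm\le J\|w\|_1+1.
\]
Every $\psi_A+\tau$ is nonnegative and $\lambda\ge1$. So $x_\pm\log x_\pm\le WJ+2$, which bounds the traces. The sets $A$ with $\psi_A\le0$ contribute at most $u|\mathcal A|\le1$ to $\|\nu\|_1$. The others contribute at most $(J\|w\|_1+1+\lambda)/\tau$. Finally, $\psi_A\le\log(\|\nu\|_1/u)\le\tau$, so $y_A(X_+)+y_A(X_-)\le2\tau$.
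\end{proof}

\subsection{Privacy Analysis}
Let $w,w'$ be neighbors, and use primes for the quantities belonging to $w'$. Let $\rho=(\mu,\nu)$ be the concatenation of the two vectors, and put $\zeta_j=\log(\rho_j/\rho_j')$.

\begin{lemma}[Stability]\label{lem:stable}
We have $\|\zeta\|_\infty\le1/t$ and $\ip{\rho-\rho'}{\zeta}\le1/t$.
\end{lemma}
\begin{proof}
Let $d=\max_{A,\pm}|y_A(X_\pm-X'_\pm)|$. Since $\zeta=(\phi-\phi',\psi-\psi')$, we have $\|\zeta\|_\infty\le4d$. Take $Y=X_\pm-X_\pm'$ in \eqref{eq:stat} for both inputs, subtract, and add over the signs:
\[
\ip{\rho-\rho'}{\zeta}+\lambda\sum_\pm\tr\big[(X_\pm-X'_\pm)(\log X_\pm-\log X'_\pm)\big]=\ip{w-w'}{\phi-\phi'}\le4d.
\]
All terms on the left are nonnegative. By Fact~\ref{fact:ent} with $\Pi=\Pi_A$ and by Lemma~\ref{lem:bounds}, the sum of traces is at least $pd^2/(2\tau)$. Therefore $4d\le32\tau/(\lambda p)=1/t$, and both claims follow.
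\end{proof}

The output is a function of independent variables $Z_j\sim\mathrm{Poisson}(s\rho_j)$. Their log-likelihood ratio between the two inputs is $\Lambda=\sum_jZ_j\zeta_j-s\sum_j(\rho_j-\rho_j')$. For $|a|\le1$ we have $e^a\le1+a+a^2$ and $a^2\le2a(1-e^{-a})$. Since $t\ge1$, Lemma~\ref{lem:stable} gives
\begin{align*}
\log\E e^{t\Lambda}&=s\sum_j\rho_j\big(e^{t\zeta_j}-1+t(e^{-\zeta_j}-1)\big)
\le2st^2\sum_j\rho_j\zeta_j^2\\
&\le4st^2\ip{\rho-\rho'}{\zeta}\le t\eps/2.
\end{align*}
Thus $\Pr[\Lambda>\eps]\le e^{-t\eps/2}=\delta/2$. With the exact maximizer, Algorithm 1 is $(\eps,\delta/2)$-DP.

\subsection{Utility Analysis}
Take $Y=v_Sv_S^\top$ in \eqref{eq:stat}. By \eqref{eq:rank1} and Fact~\ref{fact:cuts}(i), the first inner product is $\Cut_w(S)-\Cut_\mu(S)$. An even set $A$ with $\odd_A(S)=1$ crosses $S$, so the second is at most $\Cut_\nu(S)$. The right side is at most $\lambda\log(N\tr X_\pm)=O(\lambda L\log n)$. Hence
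\begin{equation}\label{eq:mean}
|\Cut_w(S)-\Cut_\mu(S)|\le\Cut_\nu(S)+O\big(B\log^3n/(\gamma\eps)\big).
\end{equation}
For $g\in(0,1]$, a Poisson variable with mean $a$ is within $ga+O(n/g)$ of $a$, except with probability $8^{-n}$. By a union bound, with probability $1-2^{-n}$ we have, for all $S$,
\[
|\Cut_{\hat w}(S)-\Cut_\mu(S)|\le\gamma\,\Cut_\mu(S)+O(n/(\gamma\eps)),\qquad
\Cut_\nu(S)\le2\,\Cut_{\hat\nu}(S)+O(n/\eps),
\]
and also $\|\hat\nu\|_1\le2\|\nu\|_1+O(n/\eps)$. The error on $S$ is then at most $\gamma\Cut_w(S)+2|\Cut_w(S)-\Cut_\mu(S)|+O(n/(\gamma\eps))$, so \eqref{eq:mean} gives \eqref{eq:cert}. Lemma~\ref{lem:bounds} and $\tau\ge8J/\gamma$ give \eqref{eq:light}.

\subsection{Complexity Analysis}\label{sec:time}
By Lemma~\ref{lem:bounds}, we may optimize over the convex body given by $X_\pm\succeq0$, $\tr X_\pm\le WJ+3$ and $y_A(X_\pm)\le2\tau$. It contains a ball of radius $N^{-O(1)}$. On it, $|\Phi_w|\le\exp(n^{O(1)})$, and $\Phi_w$ is $(WJ+3)^{-1}$-strongly concave in the Frobenius norm. The ellipsoid method therefore finds $\rho$ up to $\ell_1$ error $2^{-n}\delta/8$ in time $N^{O(1)}=n^{O(L)}$. The law of the Poisson sample changes by at most this amount in total variation. This adds at most $(1+e^\eps)\delta/8\le\delta/2$ to the second privacy parameter, and completes the proof of Theorem~\ref{thm:cert}.

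\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Let $\mathcal U$ contain all hyperedges, and put $\gamma=\sqrt{B\log^3n/(\eps m)}$. If $\gamma>1$, output the empty hypergraph. Otherwise Algorithm 1 has error at most $2\gamma m+2\alpha=\tilde O(\sqrt{mB/\eps})$. An accurate output has total weight at most the sum of its singleton cuts, which is polynomially bounded. Replacing heavier outputs by zero makes the contribution of failures to the expected error $o(1)$.
\end{proof}

\subsection{From Certificates to Relative Error}
\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Clique replacement and restriction to a class do not increase $\ell_1$ distances, and the classes depend only on earlier releases. So Algorithm 2 is $(\eps,\delta)$-DP by composition. It makes polynomially many calls to Algorithm 1. We condition on the success of all its steps.

\emph{Decomposing a cut.} We have $\Cut_G\le2\Cut_w+\tilde O(n/\eps)$ and $\Cut_w\le O(\Cut_G)+\tilde O(n/\eps)$. Fix $S$, and take $\mathcal F$ from Theorem~\ref{thm:tree}. Apply Fact~\ref{fact:cuts}(iii) to $w$ and $G$ on each layer of $\mathcal F$. This gives
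\begin{equation}\label{eq:decomp}
\sum_{C\in\mathcal F}d_C\le O\Big(\sum_{C\in\mathcal F}\Cut_G(C)\Big)+\tilde O(n/\eps)\le Q\,\Cut_w(S)+\tilde O(n/\eps),\qquad Q=\log^{O(1)}n.
\end{equation}

\emph{One class.} Let $x$ be the restriction of $w$ to a class, and let $(\hat w,\sigma)$ be the output of Algorithm 1 on it. Let $Z$ be the sum of $\Cut_{\hat w}(C)$ over the overfull sets of one layer. Apply \eqref{eq:cert} to a random union of these sets. By Fact~\ref{fact:cuts}(iii),
\[
\frac Z{2r}\le2\sum_Cd_C+\|\sigma\|_1+\alpha\le\frac Z{4r}+\|\sigma\|_1+\alpha.
\]
So step 3(b) moves weight at most $4rD(\|\sigma\|_1+\alpha)$. The move preserves \eqref{eq:cert}, and afterwards $\|\sigma\|_1\le K(\gamma_0\|x\|_1+2\alpha)$. Whether or not $\sigma$ is then set to zero, we end with $\|\sigma\|_1\le2K\gamma_0\|x\|_1$, and \eqref{eq:cert} holds with additive term $5K\alpha$.

\emph{The weights.} The certificate is supported on subsets of members of the class, and costs are monotone under inclusion. Costs within a class differ by a factor of at most two, so $\ip c\sigma\le\gamma_1\ip cx$. Summing over the classes,
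\[
\sum_Ca_C\xi_C^i\le\ip c{\sigma^i}\le\gamma_1\ip cw=\gamma_1\sum_Ca_C\frac{\Cut_w(C)}{d_C}\le\gamma_1\sum_Ca_C.
\]
Thus $\sum_Ca_C\le2ne^{\gamma_1R}\le e^{2\gamma_1R}=O(n^2)$ throughout. Every hyperedge crosses a singleton, so all costs lie between $n^{-O(1)}$ and $O(n^2)$, and the algorithm does not abort. Since $1+\xi\ge2^\xi$ on $[0,1]$, every $C$ satisfies $\frac1R\sum_i\xi_C^i\le3\gamma_1$.

\emph{The error.} In round $i$, let $S'$ be the symmetric difference of the sets $C\in\mathcal F$ with $\xi^i_C<1$. By \eqref{eq:cert} and Fact~\ref{fact:cuts}(ii), the error of $\hat w^i$ on $S'$ is at most $5KI\alpha+\sum_{C\in\mathcal F:\,\xi_C^i<1}(\gamma_0+\xi_C^i)d_C$. Adding back a set with $\xi_C^i=1$ changes the error by at most $\Cut_w(C)+\Cut_{\hat w^i}(C)\le(1+8rI)d_C$. Averaging over the rounds, the error on $S$ is at most
\[
5KI\alpha+\big(\gamma_0+3(1+8rI)\gamma_1\big)\sum_{C\in\mathcal F}d_C.
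\]
For large $C_1$, the coefficient of the sum is at most $\gamma/Q$. Also $\alpha=\tilde O(BR/(\gamma_0\eps))=\tilde O(B/(\gamma^2\eps))$. Now apply \eqref{eq:decomp}.
\end{proof}

\subsection{Motif Cuts}
The counting lemma for dense graphs \cite{Lov} loses a factor $n^{h-2}$. Working with the semidefinite norm reduces this to $\Delta^{h-2}$.

\begin{lemma}\label{lem:count}
Let $A,A'$ be adjacency matrices with entries in $[0,1]$ and row sums at most $\Delta$. Their motif cuts differ by $O(\Delta^{h-2}\|A-A'\|_{\rm sdp})$.
\end{lemma}
\begin{proof}
A motif cut is the weight of all copies, minus the weights of the copies inside each side. So it suffices to compare the copies inside a set $S$. Let $M$ have vertex set $[h]$, and partition $S$ uniformly at random into $S_1,\dots,S_h$. The weight of the copies inside $S$ is $h^h/|\mathrm{Aut}(M)|$ times the expectation of $\sum_{v_1\in S_1,\dots,v_h\in S_h}\prod_{ij\in E(M)}A_{v_iv_j}$.

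Fix the partition, and replace $A$ by $A'$ on one edge of $M$ at a time. The step for the edge $ab$ changes the sum by
\[
\sum_{u\in S_a,\,v\in S_b}(A-A')_{uv}\prod_HQ^H_{uv},\qquad Q^H_{uv}=\sum_z\omega(z)f(u,z)g(v,z).
\]
Here $H$ ranges over the components of $M-\{a,b\}$, and $z$ ranges over $\prod_{i\in H}S_i$. The factors $\omega,f,g\in[0,1]$ are the products of the weights inside $H$, from $a$ to $H$, and from $b$ to $H$, respectively.

If $H$ is adjacent to $a$, then $\sum_z\omega(z)f(u,z)\le\Delta^{|H|}$: keep only a spanning tree rooted at $a$ and sum from the leaves. The same holds for $b$ and $g$. If $H$ is adjacent to both, then $Q^H_{uv}$ is the inner product of $\sqrt\omega f(u,\cdot)$ and $\sqrt\omega g(v,\cdot)$, each of length at most $\Delta^{|H|/2}$. Otherwise $Q_{uv}^H\in[0,\Delta^{|H|}]$ depends on only one of $u,v$, and it has such a factorization in dimension one. Taking tensor products, $\prod_HQ^H_{uv}$ is the inner product of a vector depending on $u$ and one depending on $v$, each of length at most $\Delta^{(h-2)/2}$. The lemma follows.
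\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:motif}]
Algorithm 3 post-processes a private graph by a convex program of polynomial size. Let $A$ be the input matrix and $Z=A-\hat A$. With high probability, all cuts of $Z$ have magnitude at most $\alpha=\tilde O(\sqrt{mn/\eps})$. For disjoint $S,T$, the cuts $S$, $T$ and $S\cup T$ give $|\mathbf 1_S^\top Z\mathbf 1_T|\le3\alpha/2$. For general $S,T$ and a uniform $Y\subseteq V$, we have $\mathbf 1_S^\top Z\mathbf 1_T=4\E\,\mathbf 1_{S\cap Y}^\top Z\mathbf 1_{T\setminus Y}$. Hence $\|Z\|_{\rm sdp}=O(\alpha)$. Since $A$ is feasible, $\|A-A'\|_{\rm sdp}=O(\alpha)$, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{The Lower Bounds}
We first turn XOR samples into hyperedges. In Sections~\ref{sec:sampler}--\ref{sec:gap}, the XOR instance has $kn$ variables and the hypergraph has $2rn$ vertices. The polynomial slack in the statements absorbs these constant factors.

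Split the variables into $k$ blocks of size $n$. Keep the samples with one variable in each block, which with high probability are a constant fraction. Let $V_j$ be the product of block $j$ with $\{\pm1\}$. Attach uniformly random signs to the variables of each kept sample, subject to their product being the label. If $r$ is odd, append a uniform vertex of one more set $V_r$ of size $2n$.

This produces independent elements of $\Omega=V_1\times\dots\times V_r$. In the null case they are uniform. In the planted case their law $P_z$ has density $1+\eta\chi_z$ with respect to the uniform law, where
\[
\chi_z(v_1,\dots,v_r)=z(v_1)\cdots z(v_k),\qquad z(i,\pm1)=\pm x_i.
\]
The function $z$ is \emph{balanced}: it takes each sign $n$ times on each of $V_1,\dots,V_k$.

\subsection{Private Samplers Yield Distinguishers}\label{sec:sampler}
\begin{lemma}[Hypercontractivity]\label{lem:hyper}
Let $\kappa\ge1$, $0<\rho\le1/\kappa$ and $q=1+\kappa\rho$. Let $P$ be a distribution on a finite set, and let $T\sim P^m$. Obtain $T'$ by independently keeping each coordinate with probability $\rho$ and resampling it otherwise. If $f,g>0$ change by a factor of at most $\kappa$ when one coordinate changes, then $\E f(T)g(T')\le\|f\|_q\|g\|_q$, with norms taken under $P^m$.
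\end{lemma}
\begin{proof}
For $m=1$, the left side is $\E f\,\E g+\rho\operatorname{Cov}(f,g)$. By Cauchy--Schwarz, it suffices to prove $(\E f)^2+\rho\operatorname{Var}f\le\|f\|_q^2$. Normalize so that $\E f=1$. Then $f\le\kappa$. On $(0,\kappa]$, the second derivative of $x^q$ is at least $q(q-1)/\kappa=q\rho$. Hence $\E f^q\ge1+\frac{q\rho}2\operatorname{Var}f$. Raise this to the power $2/q\ge1$ and use Bernoulli's inequality.

For $m>1$, condition on the last coordinates $a,b$ of $T,T'$. By induction, the conditional expectation is at most $\|f(\cdot,a)\|_q\|g(\cdot,b)\|_q$. These two functions of one variable again vary by a factor of at most $\kappa$, so the case $m=1$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dist}
Suppose $m\le n^{O(1)}$ and $m\eta^4\ge n^{\Omega(1)}$. Let $\mathcal S:\Omega^m\to\Omega\cup\{\perp\}$ be a randomized algorithm, and put $\chi_z(\perp)=0$. Assume that:
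\begin{enumerate}
\item[(i)] for a constant $\kappa$, we have $\Pr[\mathcal S(T)=a]\le\kappa\Pr[\mathcal S(T')=a]+\kappa/|\Omega|$ whenever $a\in\Omega$ and $T,T'$ differ in one coordinate;
\item[(ii)] uniformly over balanced $z$, with probability $1-o(\eta)$ over $T\sim P_z^m$, we have $\E[\chi_z(\mathcal S(T))\mid T]\ge\eta/50$.
\end{enumerate}
Then an unknown $P_z$ can be distinguished from the uniform law with probability $1-o(1)$, using $O(m\log n)$ samples, polynomial time and polynomially many calls to $\mathcal S$.
\end{lemma}
\begin{proof}
Let $\pi$ permute each $V_j$ independently and uniformly. For $a\in\Omega$, put $f_a(T)=\Pr[\pi^{-1}\mathcal S(\pi T)=a]$. Arrange samples in an $m\times H$ pool, where $H=\lceil\log|\Omega|\rceil$. Form $T$ by choosing a uniform entry from each row, and let $F(a)$ be the mean of $f_a(T)$ given the pool. We establish two properties of $F$ in the planted case.

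\emph{Correlation.} Given $\pi$, the tuple $\pi T$ has law $P_{z\circ\pi^{-1}}^m$, so it violates the inequality in (ii) with probability $o(\eta)$. By Markov's inequality, this probability is still $o(\eta)$ given the pool, for all but an $o(1)$ fraction of pools. For these pools, $\sum_aF(a)\chi_z(a)\ge\eta/60$.

\emph{Spread.} The law of $\pi^{-1}\mathcal S(\pi T)$ is invariant under the permutations within parts that preserve $z$. Their orbits in $\Omega$ have size $|\Omega|/2^k$, so $\E f_a\le2^k/|\Omega|$. Put $g_a=f_a+1/|\Omega|\le2$. By (i), $g_a$ changes by a factor of at most $\kappa+1$ per coordinate. Two independent choices $T,T'$ from one pool are distributed as in Lemma~\ref{lem:hyper} with $\rho=1/H$. With $q=1+(\kappa+1)/H$ we obtain
\[
\E F(a)^2\le\E g_a(T)g_a(T')\le\big(2^{q-1}\E g_a\big)^{2/q}=O(|\Omega|^{-2}),
\]
because $|\Omega|^{q-1}=O(1)$. So $\sum_aF(a)^2\le(\log n)/|\Omega|$ with probability $1-o(1)$.

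\emph{The test.} Polynomially many runs on the same pool give empirical frequencies $\hat F$ with $\|\hat F-F\|_1\le\eta/(120|\Omega|)$, with probability $1-o(1)$. Draw fresh samples $a_1,\dots,a_m$, and put
\[
Z=\sum_{i=1}^m\big(|\Omega|\hat F(a_i)-\|\hat F\|_1\big),\qquad v=2m|\Omega|\sum_a\hat F(a)^2.
\]
Answer ``planted'' if $Z>\sqrt v\log n$. Given $\hat F$, the variance of $Z$ is at most $v$ in both cases. Its mean is zero in the null case. In the planted case, its mean is $m\eta\sum_a\hat F(a)\chi_z(a)\ge m\eta^2/120$, while $v=O(m\log n)$. Since $m\eta^4\ge n^{\Omega(1)}$, Chebyshev's inequality settles both cases.
\end{proof}

\subsection{Hypergraph Cuts}
For $T\in\Omega^m$, let $w_T$ be the hypergraph formed by its tuples, with multiplicity. Let $\bar\chi_z(T)$ be the average of $\chi_z$ over them.

\begin{lemma}\label{lem:sample}
Given $m$ and a rank-$r$ hypergraph $x$, one can sample $a\in\Omega\cup\{\perp\}$ in polynomial time so that, for all $T$ and $z$,
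\[
\E\chi_z(a)\ge\frac{\bar\chi_z(T)-\beta}2,\qquad\text{where }\ \beta=\frac{2^{r-1}}m\max_S|\Cut_x(S)-\Cut_{w_T}(S)|.
\]
\end{lemma}
\begin{proof}
Call $A$ a \emph{transversal} if it consists of one vertex from each of $V_1,\dots,V_k$. Put $\omega_x(A)=\frac1m\sum_{e\supseteq A}2^{r-|e|}x_e\ge0$. If $r$ is odd, extend $z$ by $1$ on $V_r$. For a uniform $b\in\{\pm1\}^r$, let $S_b=\bigcup_j\{v\in V_j:b_jz(v)=-1\}$. Then
\[
\odd_A(S_b)=\tfrac12\Big(1-\prod_{v\in A}z(v)\prod_jb_j^{|A\cap V_j|}\Big).
\]
For $|A|\le k$, this correlates with $b_1\cdots b_k$ only if $A$ is a transversal. So Fact~\ref{fact:cuts}(i) gives
\[
\sum_{A\text{ transversal}}\omega_x(A)\chi_z(A)=-\frac{2^{r-1}}m\,\E\big[b_1\cdots b_k\,\Cut_x(S_b)\big].
\]
For $x=w_T$ the left side is $\bar\chi_z(T)$. In general it is therefore within $\beta$ of $\bar\chi_z(T)$.

If $\|\omega_x\|_1\le2$, output $A$ with probability $\omega_x(A)/2$, appending a uniform vertex of $V_r$ when $r$ is odd. Output $\perp$ with the remaining probability. If $\|\omega_x\|_1>2$, output $\perp$. In that case the identity for $z\equiv1$ shows that $\beta>1$, so the bound still holds.
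\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume $c\le1$. Suppose the algorithm exists. Let $\mathcal S(T)$ run it on $w_T$ and apply Lemma~\ref{lem:sample} to its output. Changing one tuple moves $w_T$ by at most $2$, and $\delta=(2rn)^{-r}\le1/|\Omega|$. So group privacy gives condition (i) of Lemma~\ref{lem:dist}.

For (a), use $m_0=\lceil mn^{-c/2}\rceil$ tuples and $\eta=n^{-c/16}\min\{1,\sqrt{B/m_0}\}$. Then
\[
m_0\eta^2\le n^{-c/8}B,\qquad m_0\eta^4=\Omega(n^{c/4}),\qquad m_0\eta\ge n^{-9c/16}\min\{m,\sqrt{mB}\}.
\]
The last inequality gives $\E[\beta\mid T]=o(\eta)$ for every $T$. By Hoeffding's inequality, $\bar\chi_z(T)\ge\eta/2$ except with probability $\exp(-n^{\Omega(1)})$. This proves (ii).

For (b), use $m_0=\lceil Bn^{-c/2}\rceil$ tuples and $\eta=0.9$. With probability $1-o(1)$ we have $\bar\chi_z(T)\ge0.85$. Given $T$, we have $\beta\le1/16+o(1)\le0.1$ with probability at least $3/4$. For such $T$,
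\begin{equation}\label{eq:const}
\E[\chi_z(\mathcal S(T))\mid T]\ge\frac34\cdot\frac{0.85-0.1}2-\frac14>\frac\eta{50}.
\end{equation}

In both cases, Lemma~\ref{lem:dist} solves noisy $k$-XOR in time $n^{O(L)}$ from $m'=O(m_0\log n)\le n^k$ samples, where $m'\eta^2\le n^{-c/9}B$. This contradicts Conjecture~\ref{conj}.
\end{proof}

\subsection{Motif Cuts and Local Sensitivity}\label{sec:gap}
Let $M$ be $2$-connected with vertex set $[h]$, and take $r=h$. For $T\in\Omega^m$, place a copy of $M$ on each tuple, with vertex $j$ at coordinate $j$. Let $G_T$ be the unweighted union of these copies.

\begin{lemma}\label{lem:embed}
Let $m=\Theta(n^{1+1/(20h)})$ and $T\sim P_z^m$. With probability $1-o(1)$, we have $\ell_M(G_T)=O(1)$, and the motif hypergraph of $G_T$ is at $\ell_1$ distance $o(m)$ from $w_T$.
\end{lemma}
\begin{proof}
Consider the bipartite incidence graph between the vertices and the $m$ tuples. The \emph{ball} of a vertex is the subgraph induced by the nodes within distance $2h$ of it. Since $P_z$ has density at most $2$, a fixed pattern with $j$ nodes and $j+x$ edges occurs $O(n^{j/(20h)-x})$ times in expectation.

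Take a breadth-first tree in a ball. Two non-tree edges, together with the tree paths to their ends, form a pattern with $j\le8h+1$ and $x=1$. So with probability $1-o(1)$, every ball has at most one cycle. Call a tuple \emph{exceptional} if the ball of one of its vertices has a cycle. Such a tuple lies in a pattern with $j\le4h+2$ and $x=0$. So with probability $1-o(1)$ there are only $o(m)$ exceptional tuples.

Fix a pair $uv$ and a copy of $M$ in $G_T+uv$ that uses $uv$. By $2$-connectivity, each vertex of the copy lies on a simple $u$--$v$ path in $G_T$ of length less than $h$. The tuples supplying this path lie in the ball of $u$. Deleting at most one tuple $e^*$ makes that ball a forest. Split the path at the vertices of $Y=\{u,v\}\cup e^*$. A piece with interior vertices uses no edge of $e^*$. Being simple, it stays inside the tuples on the unique forest path between its ends, and that forest path has length at most $2h$. There are $O(1)$ pairs of ends in $Y$. Hence all copies through $uv$ lie in one set of $O(1)$ vertices, and $\ell_M(G_T)=O(1)$.

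Now suppose a copy of $M$ in $G_T$ uses an edge $uv$ of a non-exceptional tuple. All tuples supplying its edges lie in the ball of $u$, which is a tree. A $2$-connected graph supplied by a tree of tuples takes all its edges from one tuple. So the copy is the one placed on that tuple. All other copies use edges of exceptional tuples, and there are $o(m)\cdot\ell_M(G_T)=o(m)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For the lower bound, take $\eta=0.9$ and $\lfloor m/h^2\rfloor$ tuples, so that $G_T$ has at most $m$ edges. Let $\mathcal S(T)$ run the supposed algorithm on $G_T$, compute the motif hypergraph of the output, and apply Lemma~\ref{lem:sample}. Changing a tuple changes at most $h^2$ edges, so condition (i) of Lemma~\ref{lem:dist} holds. By Lemma~\ref{lem:embed}, for all but an $o(1)$ fraction of $T$, we have $\beta=o(1)$ with probability at least $3/4$. Then \eqref{eq:const} gives (ii). Since $m\log n\le n^{3/2}$ and $k\ge4$, this contradicts Conjecture~\ref{conj}.

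For the upper bound, let $\mathcal G$ be the class of graphs with at most $m$ edges and $\ell_M\le\ell$. It is closed under deleting edges, so each motif cut $f$ is $\ell$-Lipschitz on $\mathcal G$. The function $\tilde f(G)=\min_{H\in\mathcal G}(f(H)+\ell\,|E(G)\triangle E(H)|)$ agrees with $f$ on $\mathcal G$ and has sensitivity $\ell$ on all graphs.

Run private multiplicative weights with the exponential mechanism \cite{HLM,GRU} on these $2^n$ extended queries, for $R$ rounds under advanced composition. It reads the input only through query values, so it is private. On $\mathcal G$, the queries are linear in the motif hypergraph, which has at most $n^h$ coordinates and can be padded by a dummy coordinate to weight $m\ell$. The standard error bound is then $\tilde O(m\ell/\sqrt R+\ell n\sqrt R/\eps)$. Take $R=\lceil\eps m/n\rceil$, or output the empty graph if $\eps m<n$. Finally, output the member of $\mathcal G$ whose motif cuts are closest to the answers. This at most doubles the error.
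\end{proof}

\subsection{An Unconditional Bound for Every Motif}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:motif}]
We use a reconstruction argument, as in \cite{EKKL,PX}. Let $t=\lfloor c\Delta\rfloor$ for a small constant $c=c(M)$. A \emph{block} consists of two sets $X,Y$ of size $t$ and a clique $Z$ of size $\lfloor\Delta/2\rfloor$ that is joined to all of $X\cup Y$. A secret matrix $b\in\{0,1\}^{X\times Y}$ gives the edges between $X$ and $Y$. All degrees are at most $\Delta$. The input consists of $\lfloor n/\Delta\rfloor$ blocks and isolated vertices, so it has $\Theta(n\Delta)$ secret bits.

Let $f_b$ be the motif cut function of one block. For $P\subseteq X$ and $Q\subseteq Y$, put $g_b(P,Q)=f_b(P)+f_b(Q)-f_b(P\cup Q)$. We compare two secrets $b,b'$. Each secret edge lies in the same number $\kappa=\Theta(\Delta^{h-2})$ of copies whose other vertices are all in $Z$. These copies contribute $\kappa\mathbf 1_P^\top b\mathbf 1_Q$ to $g_b$. The other copies with at most two vertices outside $Z$ do not depend on $b$.

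For copies with at least three vertices outside $Z$, replace $b$ by $b'$ on one edge of $M$ at a time. Fix the images of the other $h-2$ vertices. One of them lies outside $Z$, so there are $O(t\Delta^{h-3})$ choices. For each choice, the change in a cut is a signed sum of $O(1)$ rectangle sums of $b-b'$. These copies therefore contribute $O(t\Delta^{h-3})\|b-b'\|_\square$ to $g_b-g_{b'}$. For small $c$, it follows that $\max|g_b-g_{b'}|\ge\frac\kappa2\|b-b'\|_\square$. So some cut of the block changes by at least $\frac\kappa6\|b-b'\|_\square$.

Choose random column signs and the best row signs. Khintchine's inequality then gives $\|b-b'\|_\square=\Omega(\|b-b'\|_1/\sqrt t)$. Motif cuts add over blocks. Keeping either the blocks with positive changes or those with negative changes loses a factor of at most two. Thus two inputs at Hamming distance $H$ differ by $\Omega(\Delta^{h-5/2}H)$ on some cut.

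Suppose $\alpha\le c'n\Delta^{h-3/2}$ for a small constant $c'$, and choose the secret bits uniformly. With probability $3/4$, the input closest to the answers has at most $1\%$ of its secret bits wrong. The expected fraction of wrong bits is then below $0.26$. But privacy forces each bit to be wrong with probability at least $0.99/(1+e)>0.26$.
\end{proof}

\section{Conclusion}
Under the noisy $k$-XOR conjecture, private release of hypergraph cuts has the same time trade-off as noisy $k$-XOR with $k=2\lfloor r/2\rfloor$. For motifs, the optimal error in terms of the degree is always achievable efficiently, while the optimal error in terms of local sensitivity is not.

Several questions remain. Our hardness proofs use the nonnegativity of the output, so they do not cover arbitrary data structures. We do not know the optimal dependence on $\gamma$ in Theorem~\ref{thm:alg}(b), and Theorem~\ref{thm:hard}(a) does not treat $m\gg B^2$. Finally, the lower bound of Theorem~\ref{thm:gap} leaves open the motifs that have a cut vertex.

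\end{document}
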